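# Short proofs of the Valente–Yang theorems on higher rank Baumslag–Solitar semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valente and Yang study two families of C\*-algebras of higher rank Baumslag–Solitar semigroups. For the first they characterize simplicity and factoriality and determine the factor type. For the second they find a Cartan subalgebra. We prove both results at full strength from the defining relations, without groupoids, topological graphs or a classification of KMS states. The first reduces to counting the solutions of a linear congruence, and the second to the discreteness of the zeros of $e^{ict}-e^{it}$ for $c\neq1$. We also give a direct proof of their rank one theorem.

## 1. The theorems

Let $\Lambda$ be a single-vertex $k$-graph with degree map $d$ and $n_i\ge1$ edges of colour $i$. Write $n^g=\prod_i n_i^{g_i}$ for $g\in\mathbb Z^k$, so that $|\Lambda^p|=n^p$ for $p\in\mathbb N^k$. Let $\mathbb Z$, written additively, act self-similarly on $\Lambda$, with action $\ell\cdot\mu$ and restriction $\ell|_\mu$.

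The algebra $\mathcal O=\mathcal O_{\mathbb Z,\Lambda}$ is the universal C\*-algebra generated by a unitary $u$ and isometries $s_\mu$ such that
$$
s_\mu s_\nu=s_{\mu\nu},\qquad \sum_{\mu\in\Lambda^p}s_\mu s_\mu^*=1,\qquad u^\ell s_\mu=s_{\ell\cdot\mu}u^{\ell|_\mu}.
$$
The first two relations alone define the $k$-graph algebra $\mathcal O_\Lambda$.

We call $s_\mu u^\ell s_\nu^*$ a *monomial* of degree $d(\mu)-d(\nu)$. The gauge action $\gamma$ of $\mathbb T^k$ multiplies a monomial of degree $g$ by $\zeta^g$. Its fixed point algebra is $\mathcal F$, and averaging $\gamma$ gives a faithful conditional expectation $\Phi:\mathcal O\to\mathcal F$.

The pair $(\mathbb Z,\Lambda)$ is *aperiodic* if there is an infinite path $x$ whose shifts satisfy $\sigma^p(x)\ne\ell\cdot\sigma^q(x)$ unless $p=q$ and $\ell=0$. Aperiodicity of $\Lambda$ is the same condition with $\ell=0$ throughout.

### Products of odometers

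The first family, denoted $\Lambda_{\mathsf d}(\mathfrak n,\mathbf 1)$ in [VY], has the following coordinates:
$$
\Lambda=\{(p,j):p\in\mathbb N^k,\ 0\le j<n^p\},\qquad (p,h)(q,j)=(p+q,\ h+n^pj).
$$
If $\ell+j=j'+n^p\ell'$ with $0\le j'<n^p$, then $\ell\cdot(p,j)=(p,j')$ and $\ell|_{(p,j)}=\ell'$. On edges, these formulas are exactly the division commutation relations and odometer actions of [VY]. The state considered there, which we construct in Lemma 1, is
$$
\omega(s_\mu u^\ell s_\nu^*)=\delta_{\mu,\nu}\,\delta_{\ell,0}\,n^{-d(\mu)}.\tag{1}
$$

**Theorem A** ([VY, Theorem 4.13]). *For a product of odometers, the following are equivalent.*

- (i) *$\mathcal O$ is simple.*
- (ii) *$\mathcal O_\Lambda$ is simple.*
- (iii) *$n_1,\dots,n_k$ are multiplicatively independent, that is, $n^g=1$ only for $g=0$.*
- (iv) *$(\mathbb Z,\Lambda)$ is aperiodic.*
- (v) *$\Lambda$ is aperiodic.*
- (vi) *$M=\pi_\omega(\mathcal O)''$ is a factor.*

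*In that case $M$ is approximately finite dimensional (AFD). It has type $\mathrm{III}_{1/n_1}$ if $k=1$, and type $\mathrm{III}_1$ if $k\ge2$.*

### The Furstenberg family

The second family, denoted $\Lambda(\mathbf 1,\mathfrak m)$ in [VY], depends on nonzero integers $m_1,\dots,m_k$ of either sign. Here $\Lambda=\mathbb N^k$, $\ell\cdot p=p$ and $\ell|_p=m^p\ell$.

A unital C\*-subalgebra is *Cartan* if it is maximal abelian, it is the range of a faithful conditional expectation, and its normalizers generate the ambient algebra.

**Theorem B** ([VY, Theorem 4.22 and Lemma 4.17]). *For this family, $\mathcal F'\cap\mathcal O$ is a Cartan subalgebra of $\mathcal O$, and it equals*
$$
B=\overline{\operatorname{span}}\{s_pu^\ell s_q^*:\ m^p=m^q,\ \ell\in\mathbb Z\}.
$$

### Rank one

Theorems A and B are the main results announced in the abstract of [VY]. We also prove the remaining theorem highlighted in its introduction.

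**Theorem C** ([VY, Theorem 3.20]). *Let $k=1$, and let $E_1,\dots,E_\kappa$ be the $\mathbb Z$-orbits of edges. Put $a_i=|E_i|$ and $b_i=\sum_{e\in E_i}1|_e$, and assume every $b_i\neq0$. Then $\mathcal O$ satisfies the UCT. It is simple if and only if $a_i\nmid b_i$ for some $i$, and it is then a Kirchberg algebra.*

## 2. Earlier proofs and what is new

The three statements are due to Valente and Yang. Our contribution is the proofs.

**Theorem A.** In [VY] the proof is left to the reader, to be adapted from [Y1, Y2] and combined with [LY1, LY2]. That route uses:

- the simplicity criterion of Li and Yang [LY1], proved with topological $k$-graphs;
- their classification of KMS states and their computation of periodicity [LY2];
- the structure theory of periodic $k$-graphs [DY];
- an identification of $\mathcal F$ with a Bunce–Deddens algebra.

For $k$-graph algebras without the unitary $u$, the factor types were found in [Y1, Y2, Y3] and, using measured equivalence relations, in [LLNSW].

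We replace these inputs by one estimate, Lemma 2. It says that under (iii) the averages $n^{-r}\sum_{\lambda\in\Lambda^r}s_\lambda^*xs_\lambda$ converge in norm to $\omega(x)1$. Both simplicity statements, and the factoriality of $M$ and of its centralizer, follow in a few lines.

Averaging over the matrix subalgebras of the core goes back to Archbold [A] for Cuntz algebras, and was adapted to $k$-graphs in [Y3]. The new step is to reduce the convergence to the congruence (4). The generators in (3) appear in [LY1], and the central unitary in §4.4 appears in [DY, VY]. We verify everything we need about them.

**Theorem B.** The proof in [VY] makes two commutant computations. It then passes to a reduced group C\*-algebra by amenability and checks the hypotheses of the groupoid criterion [DGNRW, Theorem 3.1]. That criterion is sharpened in [DWZ], which is applied to rank one self-similar graphs in [ADHMNY].

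We keep the idea from [VY] of commuting past homogeneous elements, but evaluate the commutator on the real line. This handles all elements and all signs at once, without amenability or a Cartan criterion. It also shows that $B$ is the relative commutant of the single unitary $u$.

**Theorem C.** In [VY] this follows from a periodicity analysis and the general criteria of [LY3]. We use a direct compression argument in the style of Cuntz [Cu].

**Results we quote.** Besides basic operator algebra theory, we use three general facts. The equivalences in Theorem A and the whole of Theorem B need none of them.

- **(E1)** If a factor has a faithful normal state whose centralizer is a factor, then its Connes invariant $S$ is the spectrum of the modular operator of that state [C1, §3.2].
- **(E2)** A C\*-algebra with a compact group action is nuclear if its fixed point algebra is nuclear [BO, Theorem 4.5.2]. A factor generated by a nuclear C\*-algebra on a separable Hilbert space is injective, and hence AFD [C2].
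- **(E3)** Let $X$ be a finitely generated free Hilbert $C(\mathbb T)$-module with an injective unital left action of $C(\mathbb T)$. Then $C(\mathbb T)$ embeds in the Cuntz–Pimsner algebra $\mathcal O_X$, which is nuclear and satisfies the UCT [K, Proposition 4.11, Corollary 7.4, Proposition 8.8]. We use this only for Theorem C.

## 3. The core and the state

The relations give $s_\mu^*s_\nu=\delta_{\mu,\nu}1$ when $d(\mu)=d(\nu)$. In general, $s_\mu^*s_\nu=\sum s_\alpha s_\beta^*$, summed over the pairs with $\mu\alpha=\nu\beta\in\Lambda^{d(\mu)+d(\nu)}$. Hence the monomials span a dense \*-subalgebra. They can be refined:
$$
s_\mu u^\ell s_\nu^*=\sum_{\alpha\in\Lambda^q}s_{\mu(\ell\cdot\alpha)}\,u^{\ell|_\alpha}\,s_{\nu\alpha}^*.\tag{2}
$$
So $\mathcal F$ is the closure of the increasing union of the algebras
$$
\mathcal F_p=\sum_{\mu,\nu\in\Lambda^p}s_\mu C^*(u)s_\nu^*\ \cong\ M_{n^p}(C^*(u)).
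$$
In particular, a closed ideal of $\mathcal F$ that meets every $\mathcal F_p$ trivially is zero.

Define unital completely positive maps on $\mathcal O$ by
$$
L_p(x)=n^{-p}\sum_{\lambda\in\Lambda^p}s_\lambda^*xs_\lambda .
$$
The action is *pseudo-free* if $\ell\cdot\alpha=\alpha$ and $\ell|_\alpha=0$ together force $\ell=0$.

**Lemma 1.** *Suppose that the action is pseudo-free and that $u$ has spectrum $\mathbb T$. Then (1) defines a faithful state $\omega=\tau\circ\Phi$, where $\tau$ is a trace on $\mathcal F$. Moreover, $\omega\circ L_p=\omega$ for all $p$.*

*Proof.* On $\mathcal F_p\cong M_{n^p}\otimes C(\mathbb T)$, formula (1) is the normalized trace tensored with Haar measure. These faithful traces are compatible, by (2) and pseudo-freeness, so they define a trace $\tau$ on $\mathcal F$. The ideal $\{x:\tau(x^*x)=0\}$ meets every $\mathcal F_p$ trivially. Thus $\tau$ is faithful, and so is $\omega=\tau\circ\Phi$.

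By (2), it suffices to check invariance on $x=s_\alpha ys_\beta^*$, where $\alpha,\beta\in\Lambda^p$ and $y$ is a monomial. Both $\omega(x)$ and $\omega(L_p(x))$ then equal $\delta_{\alpha,\beta}\,n^{-p}\omega(y)$. ∎

## 4. Proof of Theorem A

The odometer action is pseudo-free by its definition. The formulas $u\delta_t=\delta_{t+1}$ and $s_{(p,j)}\delta_t=\delta_{j+n^pt}$ represent $\mathcal O$ on $\ell^2(\mathbb Z)$, so $u$ has spectrum $\mathbb T$. Thus Lemma 1 applies.

The natural map $\mathcal O_\Lambda\to\mathcal O$ is gauge-equivariant. It is injective on the gauge-fixed subalgebra, which is the closure of an increasing union of full matrix algebras. Since gauge averaging is faithful, the map is injective. We may therefore regard $\mathcal O_\Lambda\subseteq\mathcal O\subseteq M$.

Put $v_p=s_{(p,0)}$. The defining relations give
$$
\begin{gathered}
s_{(p,j)}=u^jv_p,\qquad v_pv_q=v_{p+q},\qquad v_pu^\ell=u^{n^p\ell}v_p,\\
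v_p^*u^\ell v_p=0\quad\text{unless }n^p\mid\ell .
\end{gathered}\tag{3}
$$

### 4.1. The estimate

**Lemma 2.** *Assume (iii). For every $x\in\mathcal O$, we have $\|L_r(x)-\omega(x)1\|\to0$ as $r\to\infty$ in the directed set $\mathbb N^k$.*

*Proof.* The maps $L_r$ are contractions, so we may assume that $x$ is a monomial. By (3), we can write $x=u^av_ps_\nu^*$ with $a\in\mathbb Z$ and $\nu=(q,b)$. Put
$$
P=n^p,\qquad Q=n^q,\qquad c=aQ-bP,\qquad w=v_q^*u^cv_p .
$$
Then $ws_\nu=v_q^*u^{aQ}v_qv_p=u^av_p$, so $x=w\,s_\nu s_\nu^*$.

Let $r\ge q$ and $\lambda=(r,j)$. Since $s_\nu s_\nu^*s_\lambda$ is either $0$ or $s_\lambda$, the term $s_\lambda^*xs_\lambda$ is either $0$ or
$$
s_\lambda^*ws_\lambda=v_r^*u^{-j}v_q^*\,u^c\,v_pu^jv_r=v_q^*\bigl(v_r^*\,u^{(P-Q)j+c}\,v_r\bigr)v_p .
$$
By (3), it vanishes unless
$$
(P-Q)j+c\equiv0\pmod{n^r}.\tag{4}
$$
Condition (iii) forces every $n_i\geq2$, so $n^r\to\infty$. There are three cases.

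- If $P\ne Q$, then (4) has at most $|P-Q|$ solutions with $0\le j<n^r$. Hence $\|L_r(x)\|\le|P-Q|/n^r\to0$.
- If $P=Q$ and $c\ne0$, then (4) has no solutions once $n^r>|c|$. Hence $L_r(x)=0$ eventually.
- If $P=Q$ and $c=0$, then $a=b$, and $p=q$ by (iii). Hence $x=s_\nu s_\nu^*$ and $L_r(x)=Q^{-1}1$.

In each case the limit is a scalar. It equals $\omega(x)$ because $\omega\circ L_r=\omega$. ∎

### 4.2. Simplicity: (iii) implies (i) and (ii)

Let $I$ be a nonzero closed ideal in $\mathcal O$, in $\mathcal O_\Lambda$, or in any C\*-algebra between them. Take a nonzero positive $x\in I$. Every $L_r(x)$ lies in $I$, so $\omega(x)1\in I$ by Lemma 2. Since $\omega$ is faithful, $1\in I$.

### 4.3. The factor: (iii) implies (vi), and the type

Let $\Omega$ be the GNS vector, and write $\omega$ also for its vector state on $M$. For $\mu\in\Lambda^p$ and $x\in\mathcal O$, Lemma 1 gives
$$
\omega(s_\mu x)=\omega(L_p(s_\mu x))=n^{-p}\omega(xs_\mu),\qquad \omega(ux)=\tau(u\Phi(x))=\omega(xu).
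$$
Take adjoints and products, and use normality. For every monomial $y$ of degree $g$ we obtain
$$
\omega(yx)=n^{-g}\,\omega(xy)\qquad(x\in M).\tag{5}
$$
If $x\Omega=0$, then $\|xy\Omega\|^2=n^g\omega(yy^*x^*x)=0$ for all such $y$. So $\Omega$ is separating for $M$. Also by (5), the centralizer $M_\omega$ contains the matrix units $e_{\mu\nu}=s_\mu s_\nu^*$ with $d(\mu)=d(\nu)$.

*Factoriality.* Suppose that $z\in M$ commutes with all these matrix units. For $x\in\mathcal O$, set
$$
D_r(x)=n^{-r}\sum_{\mu,\nu\in\Lambda^r}e_{\mu\nu}\,x\,e_{\nu\mu}=\sum_{\mu\in\Lambda^r}s_\mu L_r(x)s_\mu^* .
$$
The map $y\mapsto\sum_\mu s_\mu ys_\mu^*$ is a unital \*-homomorphism, so $D_r(x)\to\omega(x)1$ in norm by Lemma 2. On the other hand,
$$
\omega(zD_r(x))=n^{-r}\sum_{\mu,\nu}\omega(e_{\mu\nu}\,zx\,e_{\nu\mu})=n^{-r}\sum_{\mu,\nu}\omega(zx\,e_{\nu\nu})=\omega(zx).
$$
Thus $\omega(zx)=\omega(z)\omega(x)$ for all $x\in\mathcal O$. Since $\Omega$ is cyclic and separating, $z=\omega(z)1$. In particular, both $M$ and $M_\omega$ are factors.

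*Type.* Take inner products linear in the second variable. Then (5) says that
$$
\langle y^*\Omega,x^*\Omega\rangle=n^{-g}\langle x\Omega,y\Omega\rangle\qquad(x\in M).
$$
By the definition of the modular operator, this means $\Delta y\Omega=n^{-g}y\Omega$. These eigenvectors are nonzero and total, and every degree $g$ occurs. By (E1),
$$
S(M)=\operatorname{sp}\Delta=\overline{\{n^g:g\in\mathbb Z^k\}} .
$$
For $k=1$ this set is $\{0\}\cup n_1^{\mathbb Z}$, so $M$ has type $\mathrm{III}_{1/n_1}$. For $k\ge2$ it is $[0,\infty)$, because $\log n_1/\log n_2$ is irrational, so $M$ has type $\mathrm{III}_1$.

Finally, $\mathcal F$ is an inductive limit of the nuclear algebras $\mathcal F_p$. By (E2), $\mathcal O$ is nuclear and $M$ is AFD.

### 4.4. Each of (i), (ii) and (vi) implies (iii)

Suppose that $n^p=n^q=P$ with $p\ne q$. Consider the unitary
$$
z=\sum_{j=0}^{P-1}s_{(p,j)}s_{(q,j)}^*\in\mathcal O_\Lambda .
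$$
It satisfies $zu^jv_q=u^jv_p$ for $0\le j<P$. Multiplying on the right by powers of $u$ and using (3) extends this to all $j\in\mathbb Z$. Therefore
$$
(zu)\,u^jv_q=u^{j+1}v_p=(uz)\,u^jv_q,\qquad (zv_r)\,u^jv_q=u^{n^rj}v_pv_r=(v_rz)\,u^jv_q .
$$
The range projections of the $u^jv_q$ with $0\le j<P$ sum to $1$. So the unitary $z$ commutes with $u$ and every $v_r$, and hence also with their adjoints. It is not a scalar, since $\omega(z)=0$. Thus $\mathcal O$, $\mathcal O_\Lambda$ and $M$ all have nontrivial centre, and (i), (ii) and (vi) all fail.

### 4.5. Aperiodicity: (iii), (iv) and (v) are equivalent

An infinite path $x$ is the same as a compatible family of initial segments $(p,x_p)$. So the infinite path space is the group
$$
X=\varprojlim\ \mathbb Z/n^p\mathbb Z .
$$
This is the product of the groups of $\pi$-adic integers over the primes $\pi$ dividing $n_1\cdots n_k$. In particular, it is torsion-free. The formulas defining $\Lambda$ and the action give
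$$
\ell\cdot x=\ell+x,\qquad x=x_p+n^p\sigma^p(x).
$$

Clearly (iv) implies (v). If $n^p=n^q$, then $x_p=x_q$, and so $\sigma^p(x)=\sigma^q(x)$ for every $x$. Thus (v) implies (iii).

Now assume (iii). Then $X$ is uncountable and contains $\mathbb Z$. Since $X$ is torsion-free, only countably many $x\in X$ satisfy $Nx\in\mathbb Z$ for some integer $N\neq0$. Choose any other $x$. If $\sigma^p(x)=\ell+\sigma^q(x)$, then multiplying by $n^{p+q}$ gives $(n^q-n^p)x\in\mathbb Z$. Hence $n^p=n^q$, so $p=q$ and $\ell=0$. This proves (iv) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Here the $s_p$ are commuting unitaries, so $s_g$ makes sense for all $g\in\mathbb Z^k$. The closed span of the monomials of degree $g$ is the spectral subspace $s_g\mathcal F$. Put $K=\{g\in\mathbb Z^k:m^g=1\}$. Then $B$ is the closed span of the spaces $s_g\mathcal F$ with $g\in K$.

*Commutativity.* Each $\mathcal F_p=s_pC^*(u)s_p^*$ is commutative, so $\mathcal F$ is commutative. If $m^p=m^q$, then $s_p^*us_p=u^{m^p}=s_q^*us_q$, so $s_{p-q}$ commutes with $u$ and is central. Thus $B$ is a commutative unital C\*-algebra containing $\mathcal F$, and
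$$
B\ \subseteq\ \mathcal F'\cap\mathcal O\ \subseteq\ \{u\}'\cap\mathcal O.\tag{6}
$$

*Maximality.* Represent $\mathcal O$ on $\ell^2(\mathbb R)$ by
$$
\rho(u)\delta_t=e^{it}\delta_t,\qquad \rho(s_g)\delta_t=\delta_{m^gt}.
$$
Since $\rho(u)$ has spectrum $\mathbb T$, the map $\rho$ is injective on $C^*(u)$. It is therefore injective on each $\mathcal F_p$, and hence on $\mathcal F$.

Every $f\in\mathcal F$ acts by $\rho(f)\delta_t=\hat f(t)\delta_t$, where $\hat f$ is a continuous function on $\mathbb R$. Indeed, $\hat f(t)=e^{i\ell t/m^p}$ for $f=s_pu^\ell s_p^*$, and norm limits give uniform limits.

Let $x\in\mathcal O$ commute with $u$. As $\gamma$ fixes $u$, each Fourier coefficient $x_g=\int_{\mathbb T^k}\zeta^{-g}\gamma_\zeta(x)\,d\zeta$ also commutes with $u$. Write $x_g=s_gf$ with $f\in\mathcal F$. Applying $\rho(ux_g-x_gu)=0$ to $\delta_t$ gives
$$
\bigl(e^{im^gt}-e^{it}\bigr)\hat f(t)=0\qquad(t\in\mathbb R).
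$$
If $g\notin K$, the first factor vanishes only on a discrete set. By continuity $\hat f=0$, so $x_g=0$.

By Fejér's theorem, $x$ lies in the closed span of its Fourier coefficients, so $x\in B$. Thus both inclusions in (6) are equalities. Since $u\in B$, the algebra $B$ is maximal abelian.

*Expectation and normalizers.* Averaging $\gamma$ over the compact group $K^\perp\subseteq\mathbb T^k$ is a faithful conditional expectation. It fixes the monomials with degree in $K$ and kills the others, so its range is $B$. Conjugation by $u$ or by $s_g$ preserves every spectral subspace. So these unitaries normalize $B$, and they generate $\mathcal O$. ∎

## 6. Proof of Theorem C

For $e\in E_i$, the cocycle identity for restrictions gives
$$
\ell\cdot e=e\iff a_i\mid\ell,\qquad\text{and in that case}\quad \ell|_e=\ell\,b_i/a_i.\tag{7}
$$
Since every $b_i\neq0$, applying (7) along a path shows that the action is pseudo-free.

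As in [EP], the defining relations present $\mathcal O$ as the Cuntz–Pimsner algebra of the free $C(\mathbb T)$-module with orthonormal basis $(\xi_e)$, on which the coordinate function $z$ acts by $z\cdot\xi_e=\xi_{1\cdot e}\,z^{1|_e}$. On the block $E_i$, this operator has characteristic polynomial $T^{a_i}-z^{b_i}$. It therefore has spectrum $\mathbb T$, and the left action is injective. By (E3), $\mathcal O$ is nuclear and satisfies the UCT, and $u$ has spectrum $\mathbb T$. So Lemma 1 applies.

**Suppose that $a_i\mid b_i$ for all $i$.** Put $N=\prod_i a_i$. By (7), every multiple of $N$ fixes every edge and restricts to a multiple of $N$. Hence $N$ fixes every infinite path. The representation $u\delta_x=\delta_{1\cdot x}$, $s_e\delta_x=\delta_{ex}$ on $\ell^2(\Lambda^\infty)$ therefore kills $u^N-1\neq0$. So $\mathcal O$ is not simple.

**Suppose that $a_i\nmid b_i$ for some $i$.** Then there are at least two edges. Let $W$ consist of the elements $s_\alpha u^\ell$ with $(d(\alpha),\ell)\ne(0,0)$, together with their adjoints. By pseudo-freeness, each compression $w\mapsto s_e^*ws_e$ maps $W$ into $W\cup\{0\}$.

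Every element of $W$ is killed by compression along some path:

- If $d(\alpha)>0$, use an edge other than the first edge of $\alpha$.
- For $u^\ell$ with $\ell\ne0$, use $e^r$, where $e\in E_i$ and $r$ is so large that $\ell(b_i/a_i)^r\notin\mathbb Z$. This works by (7).

By successive compressions, any finite subset of $W$ is killed by a single path.

Now let $x\ge0$ be nonzero, scaled so that $\omega(x)=1$. Choose a linear combination $y$ of monomials with $\|x-y\|<\frac12$, and let $r$ exceed the lengths of all paths occurring in $y$. Since $|\omega(L_r(y))|=|\omega(y)|>\frac12$, there is $\mu\in\Lambda^r$ such that $c=\omega(s_\mu^*ys_\mu)$ satisfies $|c|>\frac12$.

Compression by $s_\mu$ turns each monomial of $y$ into $0$ or an element $s_\alpha^*u^\ell s_\beta$, and such an element lies in $W\cup\{0,1\}$. Since $\omega$ vanishes on $W$, we get $s_\mu^*ys_\mu\in c1+\operatorname{span}W$. We can therefore extend $\mu$ to a path $\lambda$ with $s_\lambda^*ys_\lambda=c1$.

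Then $\|s_\lambda^*xs_\lambda-c1\|<|c|$, so the positive element $s_\lambda^*xs_\lambda$ is invertible. Hence $h^*xh=1$ for $h=s_\lambda(s_\lambda^*xs_\lambda)^{-1/2}$. As $x$ was arbitrary and $\mathcal O\ne\mathbb C$, the algebra $\mathcal O$ is simple and purely infinite. It is also separable and nuclear, so it is a Kirchberg algebra. ∎
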